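# The derivatives of Sinkhorn–Knopp converge in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that after $k$ iterations of Sinkhorn–Knopp, the derivatives of any order of the transport plan with respect to the log-kernel $-C/\epsilon$ have error $O((1+\|C\|_\infty/\epsilon)/k)$. The constant is polynomial in the inverse of the smallest marginal weight, and the rate is optimal. The proof shows that all iterates are bounded and holomorphic on one complex tube, whose width does not depend on the cost, the regularization or the number of iterations. Derivatives with respect to the marginals need exponentially many iterations in the worst case, and polynomially many after a random perturbation of one marginal.

## 1. Introduction

The Sinkhorn–Knopp algorithm [19] solves entropic optimal transport by alternately rescaling the rows and columns of $e^{-C/\epsilon}$. Its iterates have two kinds of guarantees. They converge linearly [10], but with a factor which can be exponentially close to one as $\epsilon\to0$. Their marginal error also falls below $\delta$ within $O(\|C\|_\infty/(\epsilon\delta))$ iterations, up to logarithms [7], see also [2, 12]. The second guarantee is the one which justifies using the algorithm at small regularization.

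### 1.1. Differentiation at small regularization

In learning applications the algorithm is unrolled and differentiated. The variable is the cost in ranking, sorting and generative modeling [1, 6, 11], and the marginals in barycentric regression [3]. Pauwels and Vaiter [17] proved that the resulting derivatives converge to those of the optimal plan.

Their guarantee is of the first kind. It relies on the contraction ratio of the Hilbert metric, so the number of iterations it requires is exponential in $\|C\|_\infty/\epsilon$. This leaves open whether the iteration budget which makes the plan accurate is anywhere near the budget which makes its derivative accurate.

### 1.2. Algorithmic differentiation without contraction

The usual analysis of unrolled derivatives divides a perturbation by a contraction gap [13, 17, 9]. For Sinkhorn–Knopp the true gap can be exponentially small. Moreover, at small $\epsilon$ the iterates pass through long phases of almost constant drift [21], where the linearization at the solution gives no information.

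Without a gap, nonexpansiveness only shows that the derivatives of the potentials grow at most linearly with the number of iterations. This is too weak to combine with an error of order $1/k$.

### 1.3. Contribution

We prove (Theorem 3.1) a guarantee of the second kind for derivatives of every order with respect to the cost, the regularization and the initialization. It assumes no gap and no structure on the cost. It follows from a stability result (Theorem 3.2): the derivatives of the iterates are bounded by constants which depend neither on the kernel nor on the number of iterations.

We show that the rate is optimal and that a polynomial dependence on the dimension is unavoidable (Proposition 3.3). Finally, we identify the quantity which governs derivatives with respect to the marginals, and deduce their worst-case and smoothed complexity (Theorem 3.4).

### 1.4. Organization

Section 2 fixes the setting and Section 3 states the results. Section 4 proves Theorems 3.1 and 3.2. Section 5 treats the marginals, Section 6 gives the lower bounds, and Section 7 contains two auxiliary lemmas.

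### 1.5. Notations

The norms $\|\cdot\|_1$ and $\|\cdot\|_\infty$ are entrywise, also for matrices. Quotients, exponentials, logarithms, moduli and the product $\odot$ are entrywise as well. Logarithms and arguments are principal, and $\operatorname{sinc}u=\sin u/u$. A stochastic matrix has nonnegative entries and unit row sums. For a matrix-valued function $f$ of a matrix $Z$,
$$\|D^sf(Z)\|=\sup\big\{\|D^sf(Z)[H_1,\dots,H_s]\|_1:\ H_1,\dots,H_s\text{ real},\ \|H_j\|_\infty\le1\big\}.$$

## 2. Entropic optimal transport and Sinkhorn–Knopp algorithm

### 2.1. Entropic regularization

Let $n,m\ge2$, and let $a\in\mathbb R^n$, $b\in\mathbb R^m$ be probability vectors **whose entries are all at least $\mu>0$**. In particular $\mu\le1/2$. For uniform marginals one takes $\mu=1/\max(n,m)$.

Given $C\in\mathbb R^{n\times m}$ and $\epsilon>0$, the optimal plan $\hat P$ minimizes $\langle P,C\rangle+\epsilon\sum_{i,j}P_{ij}(\log P_{ij}-1)$ among nonnegative matrices with row sums $a$ and column sums $b$.

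### 2.2. The algorithm as a function of the log-kernel

Starting the algorithm from a row potential $x_{\rm init}$ amounts to starting it from zero with the log-kernel
$$Z=-C/\epsilon+x_{\rm init}1_m^T .$$
We therefore set $x_0=0$ and define
$$P(x,Z)_{ij}=\frac{b_j\,e^{Z_{ij}+x_i}}{\sum_le^{Z_{lj}+x_l}},\qquad P_k=P(x_k,Z),\qquad r_k=P_k1_m,\qquad x_{k+1}=x_k-\log\frac{r_k}{a}.\tag{SK}$$
We use the same formulas for complex $Z$ whenever they make sense. The size of an instance is measured by
$$R=R(Z)=1+\log\frac1\mu+\max_{i,l,j}\operatorname{Re}(Z_{ij}-Z_{lj}).$$
With zero initialization, $R\le1+\log(1/\mu)+2\|C\|_\infty/\epsilon$.

We use two known facts.

- For real $Z$, the sequence $x_k$ converges to some $\bar x$, and $P_k$ converges to $\hat P=P(\bar x,Z)$. The limit $\hat P$ is unchanged when a constant is added to a row or a column of $Z$ [19, 10].
- If the real data $Z,a,b$ are $C^2$ functions of a parameter, then $\hat P$ is $C^1$ in this parameter and the derivatives of $P_k$ converge to those of $\hat P$ [17]. This is needed only in Section 5.

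## 3. Complexity of the derivatives of Sinkhorn–Knopp

### 3.1. Main result

**Theorem 3.1 (The derivatives converge in polynomial time).** *For every real $Z$ and all integers $k,s\ge1$,*
$$\boxed{\ \|D^sP_k(Z)-D^s\hat P(Z)\|\le\frac{2600\,(10^4s)^s}{\mu^{3s+2}}\cdot\frac{R(Z)}{k}.\ }$$

For instance, take uniform marginals on $n$ points and zero initialization. Then $O(n^5(\log n+\|C\|_\infty/\epsilon)/\delta)$ iterations give a $\delta$-accurate Jacobian with respect to $Z$, for every cost and every $\epsilon$. The theorem is a consequence of the following one.

**Theorem 3.2 (A common domain of holomorphy).** *Let $\mathcal T=\{Z\in\mathbb C^{n\times m}:\|\operatorname{Im}Z\|_\infty<10^{-4}\mu^3\}$. All the maps $x_k$ and $P_k$ are well defined and holomorphic on $\mathcal T$, and $\hat P$ extends holomorphically to $\mathcal T$. For every $Z\in\mathcal T$:*

1. *$\|\operatorname{Im}x_k\|_\infty\le80\mu^{-2}\|\operatorname{Im}Z\|_\infty$ and $\|P_k\|_1\le2$ for all $k\geq 0$;*
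2. *$\sum_{k\ge0}\|P_{k+1}-P_k\|_1\le7/\mu$;*
3. *$\|P_k-\hat P\|_1\le1300\,R(Z)/(\mu^2k)$ for all $k\ge1$.*

*In particular, for all real $Z,H$ and all $k$,*
$$\|Dx_k(Z)[H]\|_\infty\le80\mu^{-2}\|H\|_\infty,\qquad\|D^sP_k(Z)\|\le2(10^4s)^s\mu^{-3s}.\tag{3.1}$$

Apart from item 3, no bound in this statement involves the real part of $Z$.

### 3.2. Optimality

**Proposition 3.3 (Lower bounds).**

1. *If $2\log(10k)\le L\le k$, there is a $2\times2$ instance with $\mu=2/5$ and $R\le3L$ such that $\|DP_k-D\hat P\|\ge L/(60k)$.*
2. *If $n\ge3$ and $k\ge1$, there is an $n\times n$ instance with uniform marginals and $R=O(\log(nk))$ such that $P_t=\hat P$ for all $t$, and yet $\|DP_k-D\hat P\|\ge10^{-3}\min(1,n^2/k)$.*

By item 1, the factor $R/k$ in Theorem 3.1 cannot be improved for Jacobians. By item 2, there is no bound for derivatives which is both dimension-free and polynomial in $R$, although such bounds exist for the plans [12].

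### 3.3. Derivatives with respect to the marginals

Fix a real $Z$. Consider the marginals $a+z\dot a$ and $b+z\dot b$, where $\dot a,\dot b$ are real, have zero sum, and satisfy $|\dot a|\le a$ and $|\dot b|\le b$. Let $\mathcal E_k$ be the supremum over these directions of $\|\frac{d}{dz}(P_k-\hat P)\|_1$ at $z=0$.

Define the *bottleneck* of a nonnegative matrix $P$ by
$$\gamma(P)=\min_{\emptyset\ne I\subsetneq\{1,\dots,n\}}\ \sum_j\min\Big\{\sum_{i\in I}P_{ij},\ \sum_{i\notin I}P_{ij}\Big\},$$
and write $\gamma=\gamma(\hat P)\in(0,1/2]$.

**Theorem 3.4 (Worst-case and smoothed complexity for the marginals).**

1. *If $k\ge2\cdot10^5R/(\mu^2\gamma)$, then $\mathcal E_k\le10^3k^2e^{-\mu\gamma k/48}$.*
2. *If $P_0=\hat P$, then $\mathcal E_k\ge\mu-2k\gamma$. In particular, for $C=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, uniform marginals and zero initialization, $\mathcal E_k\ge\frac12-2ke^{-1/\epsilon}$.*
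3. *Fix $Z$ and $b$. Let $a=a^0+\sum_{l<n}\xi_l(e_l-e_n)$, where $(e_l)$ is the canonical basis and the $\xi_l$ are independent with densities bounded by $1/\sigma$. Assume that they take values in intervals on whose product $a\ge\mu$. Then $\mathbb E[1/\gamma]\le2nR/\sigma$.*

In the setting of item 3, Markov's inequality and item 1 show that $\mathcal E_k\le\delta$ with probability at least $1-p$, after a number of iterations polynomial in $1/\mu$, $R$, $1/\sigma$, $1/p$ and $\log(1/\delta)$.

**Remark 3.5 (Relation to previous works).** The closest result is [17]. Forde [9] bounds errors in the backward pass through Dobrushin coefficients, shows that these coefficients can tend to one, and observes the $n^2$ mixing time of circular bands which underlies Proposition 3.3(2). The gradient estimates of [14] concern the space variable rather than the data.

Sublinear rates [7, 12, 22] and gap-dependent linear rates [15] are known for the iterates themselves. Local analyticity of the *limit* is also known [4]. We are not aware of an earlier bound on the error of unrolled derivatives which is polynomial in $1/\epsilon$ for general costs, nor of kernel-independent bounds such as Theorem 3.2(1)–(2).

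Two ingredients have precedents. Our Lyapunov function is Gini's mean difference. Related sorted sums control time-varying consensus in [16], and the total movement of averaging systems is studied in [5]. Extending positivity arguments to complex sectors is in the spirit of [18]. The random model in Theorem 3.4 follows smoothed analysis [20].

**Remark 3.6 (Application to automatic differentiation).** Suppose that $C$, $\epsilon$ and $x_{\rm init}$ are $C^1$ functions of a scalar $\theta$, and that the marginals are fixed. The chain rule gives
$$\Big\|\frac{dP_k}{d\theta}-\frac{d\hat P}{d\theta}\Big\|_1\le\frac{2.6\cdot10^7\,R}{\mu^5\,k}\,\Big\|\frac{dZ}{d\theta}\Big\|_\infty .$$
The same bound controls every Jacobian-vector and vector-Jacobian product. By (3.1), the derivatives of a Sinkhorn layer with respect to its logits do not explode with its depth, at any temperature.

**Remark 3.7 (Limitations).** The numerical constants and the powers of $\mu$ are not optimized. For Jacobians with uniform marginals, our results only place the exponent of $n$ between 2 and 5. For general marginals, we do not know whether $1/\mu$ can be replaced by $n+m$. All statements assume exact arithmetic.

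## 4. Proof of Theorems 3.1 and 3.2

The proof uses one Lyapunov function twice. Forward in time, it bounds the length of the trajectory (Section 4.2). Backward in time, it bounds the effect of $\operatorname{Im}Z$ on $\operatorname{Im}x_k$ (Section 4.3). The first estimate needs small phases and the second needs finite length, so the two are combined in an induction. Section 4.4 then derives the rate.

### 4.1. Lyapunov function and admissible indices

For complex vectors $p,q$ of the same size, set
$$[p,q]=\sum_{i,l}|p_iq_l-p_lq_i| .$$
This is a seminorm in each argument, and $[p,q]\le2\|p\|_1\|q\|_1$.

**Lemma 4.1 (Dissipation).** *For every stochastic matrix $M$, possibly rectangular,*
$$[M^Tp,M^Tq]\le[p,q]-\sum_{i,l}(MM^T)_{il}\,|p_iq_l-p_lq_i| .$$

*Proof.* We have
$$(M^Tp)_j(M^Tq)_{j'}-(M^Tp)_{j'}(M^Tq)_j=\sum_{i,l}M_{ij}M_{lj'}(p_iq_l-p_lq_i),$$
and the left side vanishes for $j=j'$. Take moduli, sum over $j\ne j'$, and use $\sum_{j\ne j'}M_{ij}M_{lj'}=1-(MM^T)_{il}$. ∎

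We will often use the following fact. If nonzero numbers $z_j$ have arguments in $[-\alpha,\alpha]$ with $\alpha<\pi/2$, then their sum is nonzero, its argument lies in the same interval, and $\operatorname{Re}\sum_jz_j\ge\cos\alpha\sum_j|z_j|$.

Set $\eta=\mu/40\le1/80$. Call an index $t$ *admissible* if $x_t$ is defined and
$$\|\operatorname{Im}Z\|_\infty+\|\operatorname{Im}x_t\|_\infty\le\eta/2 .$$
For real $Z$, all indices are admissible.

If $t$ is admissible, then $P_t$ is defined, the entries of $P_t$ and $r_t$ have arguments in $[-\eta,\eta]$, and $\|P_t\|_1\le1/\cos\eta$. Hence $x_{t+1}$ is defined. Set
$$\rho_t=\frac{r_t}{a},\qquad Q_t=\operatorname{diag}(1/\rho_t)P_t,\qquad c_t=Q_t^T1_n,\qquad G_t=[r_t,a]=\sum_{i,l}a_ia_l|\rho_{t,i}-\rho_{t,l}| .$$
The matrix $Q_t$ has row sums $a$ and arguments in $[-2\eta,2\eta]$, and $P_{t+1}=Q_t\operatorname{diag}(b/c_t)$. Since $r_t$ and $a$ both sum to one,
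$$\|r_t-a\|_1\le G_t\le2\|r_t-a\|_1,\qquad G_t\le\frac2{\cos\eta}\le\frac73 .\tag{4.1}$$

### 4.2. Length of the trajectory

**Lemma 4.2 (Each step is paid for by $G$).** *Assume that $t$ and $t+1$ are admissible. Dropping the index $t$ from $Q,c,\rho$, set*
$$V_{il}=\sum_j\frac{|Q_{ij}||Q_{lj}|}{|c_j|},\qquad E_t=\sum_{i,l}V_{il}|\rho_i-\rho_l| .$$
*Then*
$$\|P_{t+1}-P_t\|_1\le E_t\le\frac3\mu\,(G_t-G_{t+1}).$$

*Proof.* Since $P_t=\operatorname{diag}(\rho)Q$ has column sums $b$, we have $b_j=\sum_lQ_{lj}\rho_l$. Therefore
$$(P_{t+1}-P_t)_{ij}=Q_{ij}\Big(\frac{b_j}{c_j}-\rho_i\Big)=\sum_l\frac{Q_{ij}Q_{lj}}{c_j}(\rho_l-\rho_i),$$
which gives the first inequality.

Let $W=Q\operatorname{diag}(1/c)Q^T$. It is symmetric with row sums $a$, and summing the last display over $j$ gives $r_{t+1}=W\rho$. The number $Q_{lj}/c_j=(P_{t+1})_{lj}/b_j$ has argument in $[-\eta,\eta]$. So each term $Q_{ij}Q_{lj}/c_j$ has argument in $[-3\eta,3\eta]$. With $U=\operatorname{Re}W$, we get the entrywise bounds
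$$U\ge\cos(3\eta)V,\qquad|\operatorname{Im}W|\le3\eta V .$$

**Imaginary part of $W$.** The rows of $\operatorname{Im}W$ sum to zero, so $((\operatorname{Im}W)\rho)_i=\sum_l\operatorname{Im}W_{il}\,(\rho_l-\rho_i)$. Hence $[(\operatorname{Im}W)\rho,a]\le6\eta E_t$.

**Real part of $W$.** The matrix $M=\operatorname{diag}(1/a)U$ is stochastic, with $M^Tr_t=U\rho$ and $M^Ta=a$. Put $\tilde\rho=M\rho$. Lemma 4.1 and the triangle inequality give
$$G_t-[U\rho,a]\ge\sum_{h,i,l}U_{hi}U_{hl}|\rho_i-\rho_l|\ge\sum_{h,i}a_hU_{hi}|\rho_i-\tilde\rho_h|\ge\mu\cos(3\eta)\sum_{h,i}V_{hi}|\rho_i-\tilde\rho_h| .$$

To compare the last sum with $E_t$, fix $j$ and write $q_i=|Q_{ij}|$. Average the inequality $|\rho_i-\rho_l|\le|\rho_i-\tilde\rho_h|+|\rho_l-\tilde\rho_h|$ over $h$ with weights proportional to $q_h$. This yields
$$\sum_{i,l}q_iq_l|\rho_i-\rho_l|\le2\sum_{h,i}q_hq_i|\rho_i-\tilde\rho_h| .$$
Dividing by $|c_j|$ and summing over $j$, we obtain $E_t\le2\sum_{h,i}V_{hi}|\rho_i-\tilde\rho_h|$.

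Combining the two parts,
$$G_t-G_{t+1}\ge\Big(\frac\mu2\cos(3\eta)-6\eta\Big)E_t\ge(0.49-0.15)\,\mu E_t\ge\frac\mu3E_t .\qquad∎$$

By (4.1), if $0,\dots,k$ are admissible, then
$$\sum_{t<k}\|r_{t+1}-r_t\|_1\le\sum_{t<k}\|P_{t+1}-P_t\|_1\le\frac7\mu .\tag{4.2}$$

### 4.3. Control of the phases

Write $Y=\operatorname{Im}Z$, $\tau=\|Y\|_\infty$ and $\varphi_t=\operatorname{Im}x_t$. The next lemma shows that $Y$ acts on the phases only through an *antisymmetric* term, dominated by the weights of a reversible averaging. This is what prevents its effect from accumulating.

**Lemma 4.3 (Equation for the phases).** *Let $t\ge1$, and assume that $t-1$ and $t$ are admissible. Set $w_t=|r_t|\odot\operatorname{sinc}(\arg r_t)$. There are a nonnegative symmetric matrix $S_t$ with row sums $w_t$, and a real antisymmetric matrix $J_t$ with $|J_t|\le2\tau S_t$, such that*
$$\varphi_{t+1}=A_t\varphi_t-\frac{J_t1_n}{w_t},\qquad A_t=\operatorname{diag}(1/w_t)S_t .\tag{4.3}$$
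*Moreover, for every $\pi\in\mathbb R^n$, with $g=\pi/w_t$,*
$$\sum_{i,l}(S_t)_{il}|g_i-g_l|\le\frac5\mu\big([\pi,w_t]-[A_t^T\pi,w_t]\big).\tag{4.4}$$

*Proof.* We drop the index $t$.

**The recursion.** Let $\omega_{ilj}=\varphi_i-\varphi_l+Y_{ij}-Y_{lj}\in[-\eta,\eta]$, which is the argument of $P_{ij}/P_{lj}$. The column sum $b_j$ is real, so $b_j=\sum_l\overline{P_{lj}}$, and
$$\operatorname{Im}P_{ij}=\frac1{b_j}\sum_l\operatorname{Im}\big(P_{ij}\overline{P_{lj}}\big)=\sum_l\chi_{ilj}\,\omega_{ilj},\qquad\chi_{ilj}=\frac{|P_{ij}||P_{lj}|}{b_j}\operatorname{sinc}\omega_{ilj}.$$
The weights $\chi_{ilj}$ are positive and symmetric in $(i,l)$. Define
$$S_{il}=\sum_j\chi_{ilj}\ \ (i\ne l),\qquad S_{ii}=w_i-\sum_{l\ne i}S_{il},\qquad J_{il}=\sum_j\chi_{ilj}(Y_{ij}-Y_{lj}).$$
We have $\varphi_{t+1}=\varphi-\arg r$ and
$$w_i\arg r_i=\operatorname{Im}r_i=\sum_{l\ne i}\big(S_{il}(\varphi_i-\varphi_l)+J_{il}\big).$$
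This is (4.3). The bound on $J$ is clear off the diagonal. It holds on the diagonal once we know that $S_{ii}\ge0$, which is part of the next step.

**Comparison with a Gram matrix.** Let
$$\beta_j=\sum_i|P_{ij}|\in\Big[b_j,\frac{b_j}{\cos\eta}\Big],\qquad\nu_i=\sum_j|P_{ij}|,\qquad\Gamma=|P|\operatorname{diag}(1/\beta)|P|^T .$$
The row sums of $\Gamma$ are $\nu$. We claim that $S\ge\Gamma/2$ entrywise. Off the diagonal,
$$\operatorname{sinc}(\eta)\,\Gamma_{il}\le S_{il}\le\Gamma_{il}/\cos\eta ,\tag{4.5}$$
which is enough. On the diagonal, $w_i\ge|r_i|\cos\eta\ge\nu_i\cos^2\eta$, so
$$S_{ii}\ge\nu_i\cos^2\eta-\frac{\nu_i-\Gamma_{ii}}{\cos\eta}\ge\Gamma_{ii}-2\eta^2\nu_i .$$
By Cauchy–Schwarz, $\Gamma_{ii}\ge\nu_i^2/\sum_j\beta_j\ge\nu_i^2\cos\eta$. Also $P=Q_{t-1}\operatorname{diag}(b/c_{t-1})$ with $|c_{t-1,j}|\le1/\cos(2\eta)$, which gives
$$\nu_i\ge\mu^2\cos(2\eta)\ge4\eta^2/\cos\eta .$$
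Thus $2\eta^2\nu_i\le\Gamma_{ii}/2$, and the claim follows.

**Dissipation.** By the claim, and since $w>\nu/2$, we can factor $A=M_1M_2$ with the stochastic matrices
$$M_1=\operatorname{diag}(1/w)\begin{pmatrix}\frac12|P|&\operatorname{diag}(w-\frac\nu2)\end{pmatrix},\qquad M_2=\begin{pmatrix}\operatorname{diag}(1/\beta)|P|^T\\ \operatorname{diag}(w-\frac\nu2)^{-1}(S-\frac12\Gamma)\end{pmatrix}.$$
For $i\ne l$, the bound $\beta_j\ge\mu$ and (4.5) give
$$w_iw_l(M_1M_1^T)_{il}=\frac14\sum_j|P_{ij}||P_{lj}|\ge\frac\mu4\Gamma_{il}\ge\frac\mu5S_{il}.$$
Apply Lemma 4.1 to $M_1$ and the pair $(\pi,w)$, and then to $M_2$. Since $A^Tw=w$ and $|\pi_iw_l-\pi_lw_i|=w_iw_l|g_i-g_l|$, we obtain (4.4). ∎

**Lemma 4.4 (The phases stay small).** *If $Z\in\mathcal T$, then every index $k$ is admissible and $\|\varphi_k\|_\infty\le80\tau/\mu^2$.*

*Proof.* The bound implies admissibility, because $\tau+80\tau/\mu^2\le81\cdot10^{-4}\mu\le\eta/2$. It holds for $\varphi_0=0$. It also holds for $\varphi_1=-\arg r_0$, since the arguments of $P_0$ lie in $[-2\tau,2\tau]$.

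Assume that it holds up to some $k\ge1$, and fix a coordinate $h$. Define probability vectors backward in time by $\pi_{k+1}=e_h$ and $\pi_t=A_t^T\pi_{t+1}$ for $t=k,\dots,1$. Let $g_t=\pi_{t+1}/w_t$. By (4.3) and the antisymmetry of $J_t$,
$$\langle\pi_{t+1},\varphi_{t+1}\rangle=\langle\pi_t,\varphi_t\rangle-\frac12\sum_{i,l}(J_t)_{il}(g_{t,i}-g_{t,l}).$$
Summing over $t$ and using $|J_t|\le2\tau S_t$ and (4.4), we get
$$|\varphi_{k+1,h}|\le2\tau+\frac{5\tau}\mu\sum_{t=1}^k\big([\pi_{t+1},w_t]-[\pi_t,w_t]\big).$$
The sum telescopes up to the variation of $w_t$. Since $\|\pi_t\|_1=1$, it is at most
$$[\pi_{k+1},w_k]+\sum_{t=1}^{k-1}\big([\pi_{t+1},w_t]-[\pi_{t+1},w_{t+1}]\big)\le2\|w_k\|_1+2\sum_{t=1}^{k-1}\|w_{t+1}-w_t\|_1 .$$

The map $z\mapsto|z|\operatorname{sinc}(\arg z)$ is 1-Lipschitz on the right half-plane. Indeed, its gradient in the polar frame at angle $\alpha$ is
$$(\operatorname{sinc}\alpha,\operatorname{sinc}'\alpha)=\int_0^1(\cos u\alpha,\,-u\sin u\alpha)\,du,$$
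which has norm at most one. By (4.2), the sum is therefore at most $7/3+14/\mu\le15.2/\mu$. Hence $|\varphi_{k+1,h}|\le2\tau+76\tau/\mu^2\le80\tau/\mu^2$. ∎

### 4.4. Rate of convergence on the tube

The convexity arguments of [7] are not available for complex $Z$. We argue instead that if $G_t$ stalls then $\rho_t$ is nearly stationary, so that $x_t$ drifts, and that this cannot last long.

**Lemma 4.5 (Decay of $G$).** *If $Z\in\mathcal T$, then $G_k\le432R/(\mu k)$ for all $k\ge1$.*

*Proof.* **The potentials have bounded oscillation.** With $K=e^Z$ and $v=b/(K^Te^{x_t})$, we have $e^{x_{t+1,i}}=a_i/\sum_jK_{ij}v_j$ and $K_{ij}v_j=e^{-x_{t,i}}(P_t)_{ij}$. So $|\sum_jK_{ij}v_j|$ lies between $\cos\eta$ and $1$ times $\sum_j|K_{ij}v_j|$. Comparing two rows gives
$$|\operatorname{Re}(x_{t+1,i}-x_{t+1,l})|\le R-1-\log\cos\eta .$$
The imaginary parts differ by at most $\eta$, and $x_0=0$. Hence
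$$|x_{t,i}-x_{t,l}|\le R\qquad\text{for all }t,i,l.\tag{4.6}$$

**Averaging over a window.** Fix $t\ge0$ and $N\ge1$, and consider the geometric mean
$$\bar\rho=\exp\Big(\frac1N\sum_{u=t}^{t+N-1}\log\rho_u\Big)=\exp\Big(\frac{x_t-x_{t+N}}N\Big).$$
The arithmetic-geometric mean inequality gives $\sum_ia_i|\bar\rho_i|\le1/\cos\eta$. Using (4.6) and $|e^z-e^{z'}|\le\frac12(|e^z|+|e^{z'}|)|z-z'|$, we deduce
$$[a\odot\bar\rho,a]\le\frac{2R}N\sum_ia_i|\bar\rho_i|\le\frac{3R}N .$$

Let $\delta_i=\max_{t\le u<t+N}|\rho_{u,i}-\rho_{t,i}|$. The moduli of $\bar\rho_i$ and $\rho_{t,i}$ differ by at most $\delta_i$. All arguments lie in $[-\eta,\eta]$, so
$$\delta_i\ge|\rho_{t,i}|\,|\sin(\arg\rho_{u,i}-\arg\rho_{t,i})|\ge\tfrac12|\rho_{t,i}|\,|\arg\rho_{u,i}-\arg\rho_{t,i}|$$
for every $u$ in the window. It follows that $|\bar\rho_i-\rho_{t,i}|\le3\delta_i$.

By Lemma 4.2, $\sum_ia_i\delta_i\le\frac3\mu(G_t-G_{t+N})$. Therefore
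$$G_t\le[a\odot\bar\rho,a]+6\sum_ia_i\delta_i\le\frac{3R}N+\frac{18}\mu(G_t-G_{t+N}).$$
With $\kappa=\mu/18$, this reads
$$G_{t+N}\le(1-\kappa)G_t+\frac{3\kappa R}N .\tag{4.7}$$

**Induction.** We show that $G_k\le B/k$ with $B=24R/\kappa=432R/\mu$. For $k\le8/\kappa$ this follows from (4.1). Otherwise, apply (4.7) with $N=\lfloor\kappa k/2\rfloor\ge\kappa k/4$ and $t=k-N\ge(1-\kappa/2)k$. The induction hypothesis gives
$$G_k\le\frac{1-\kappa}{1-\kappa/2}\,\frac Bk+\frac{12R}k\le\Big(1-\frac\kappa2\Big)\frac Bk+\frac{12R}k=\frac Bk .\qquad∎$$

### 4.5. Conclusion

*Proof of Theorem 3.2.* By Lemma 4.4, on $\mathcal T$ the denominators in (SK) never vanish and $r_k$ stays in the right half-plane. So $x_k$ and $P_k$ are holomorphic. Item 1 follows from Lemma 4.4, and item 2 from (4.2).

In particular $P_k$ has a limit $P_\infty$. By Lemmas 4.2 and 4.5,
$$\|P_k-P_\infty\|_1\le\frac3\mu G_k\le\frac{1296R}{\mu^2k}.\tag{4.8}$$
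The convergence is locally uniform, so $P_\infty$ is holomorphic. It equals $\hat P$ for real $Z$, which gives the extension and item 3.

For real $Z$ and $H$, we have $\operatorname{Im}x_k(Z+\mathrm i uH)=u\,Dx_k(Z)[H]+o(u)$. Item 1 then gives the first bound in (3.1). The second is Lemma 7.1 applied to $P_k$. ∎

*Proof of Theorem 3.1.* If $\|Z'-Z\|_\infty<10^{-4}\mu^3$, then $Z'\in\mathcal T$ and $R(Z')\le2R(Z)$. On this set, $P_k-\hat P$ is holomorphic and bounded by $2600R(Z)/(\mu^2k)$. Lemma 7.1 concludes. ∎

## 5. Proof of Theorem 3.4

The function $\gamma(\cdot)$ is 1-Lipschitz for $\|\cdot\|_1$. Let $Q$ be a positive matrix with column sums $c$, and let $W=Q\operatorname{diag}(1/c)Q^T$. Write $W(I,I^c)=\sum_{i\in I,l\notin I}W_{il}$. For $p,q>0$, the number $pq/(p+q)$ lies between $\frac12\min(p,q)$ and $\min(p,q)$. Hence
$$\tfrac12\gamma(Q)\le\min_{\emptyset\neq I\subsetneq\{1,\dots,n\}}W(I,I^c)\le\gamma(Q).\tag{5.1}$$
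Let $\hat W$ be the matrix associated with $Q=\hat P$. A direct computation shows that the Jacobian of $x\mapsto P(x,Z)1_m$ at $\bar x$ is the graph Laplacian $\Lambda=\operatorname{diag}(a)-\hat W$.

### 5.1. Upper bound

Denote by $P_t(z)$ and $\hat P(z)$ the iterates and the limit for the marginals $a+z\dot a$ and $b+z\dot b$.

**Stability of the bottleneck.** Let $z$ be real with $|z|\le\mu\gamma/100$. Section 4 applies with $\mu/2$ in place of $\mu$, and $R$ is at most doubled.

Run the algorithm with these marginals on the log-kernel $\log\hat P(0)$. Its limit is $\hat P(z)$. Its initial plan is within $|z|$ of $\hat P(0)$, and has $G_0\le4|z|$ by (4.1). The first inequality in (4.8) yields
$$\|\hat P(z)-\hat P(0)\|_1\le25|z|/\mu\le\gamma/4 .$$

Now return to the log-kernel $Z$, and let $k_0=\lceil5\cdot10^4R/(\mu^2\gamma)\rceil$. For $t\ge k_0$, (4.1), (4.8) and Lemma 4.5 give
$$\|Q_t(z)-\hat P(z)\|_1\le\frac{7G_t}\mu\le\frac{12096R}{\mu^2t}\le\frac\gamma4 .$$
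Hence $\gamma(Q_t(z))\ge\gamma/2$.

**Linear convergence.** For real data, $V=W$ in Lemma 4.2. Integrating over the level sets of $\rho=\rho_t$ and using (5.1),
$$E_t=2\int_{\min\rho}^{\max\rho}W(\{\rho>u\},\{\rho\le u\})\,du\ge\frac\gamma2(\max\rho-\min\rho)\ge\frac\gamma2G_t .$$
So $G_{t+1}\le(1-\mu\gamma/12)G_t$ for $t\ge k_0$. Since $6G_{k_0}/\mu\le1$, we obtain for $t\ge2k_0$
$$\|P_{t+1}(z)-P_t(z)\|_1\le\frac{6G_t}\mu\le e^{-\mu\gamma t/24}.\tag{5.2}$$

**Differentiation.** Fix $t\ge2k_0$ and set $h=1/(20t)\le\mu\gamma/100$. For complex $|z|\le h$, the marginals have arguments in $[-2h,2h]$.

Write $K=e^Z$, $u_0=1_n$, $v_j=(b+z\dot b)/(K^Tu_j)$ and $u_{j+1}=(a+z\dot a)/(Kv_j)$, so that $P_j=\operatorname{diag}(u_j)K\operatorname{diag}(v_j)$. By induction, for $j\le t+1$ these vectors are holomorphic in $z$, with $|\arg u_j|\le4jh$ and $|\arg v_j|\le(4j+2)h$.

The entries of $P_t(z)$ and $P_{t+1}(z)$ thus have arguments at most $0.9$ in modulus, and they sum to one. So both matrices have norm at most 2. Lemma 7.2 and (5.2) give
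$$\Big\|\frac d{dz}(P_{t+1}-P_t)(0)\Big\|_1\le160\,t\,e^{-\alpha t},\qquad\alpha=\frac{\mu\gamma}{48}.$$

Let $k$ be as in item 1, so that $k\ge2k_0$ and $\alpha k\ge1$. The derivatives of $P_t$ converge to those of $\hat P$ by [17]. Therefore
$$\mathcal E_k\le160\sum_{t\ge k}te^{-\alpha t}\le160\Big(\frac{2k}\alpha+\frac4{\alpha^2}\Big)e^{-\alpha k}\le960\,k^2e^{-\alpha k}.$$
This proves item 1.

### 5.2. Lower bound

By (5.1), choose $I$ with $\hat W(I,I^c)\le\gamma$. Let $p=\sum_{i\in I}a_i$, and take $\dot a=a\odot(1_I-p1_n)$ and $\dot b=0$.

Since $P_0=\hat P$, all iterates are stationary at $z=0$. Differentiating (SK) gives $\dot x_0=0$, $\dot r_k=\Lambda\dot x_k$ and $\dot x_{k+1}=\dot x_k+(\dot a-\dot r_k)/a$. Hence
$$\dot a-\dot r_k=\big(\hat W\operatorname{diag}(1/a)\big)^k\dot a .$$
Let $(X_t)$ be the Markov chain with transition matrix $\operatorname{diag}(1/a)\hat W$, started from its stationary law $a$. A union bound over the first $k$ steps gives
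$$\sum_{i\in I}(\dot a-\dot r_k)_i=p(1-p)-\mathbb P(X_0\in I,\,X_k\notin I)\ge\frac\mu2-k\gamma .$$
The vector $\dot a-\dot r_k$ has zero sum, and it is the vector of row sums of $\frac d{dz}(\hat P-P_k)$. So $\mathcal E_k\ge\mu-2k\gamma$.

In the $2\times2$ example, $P_0=\hat P$, $\mu=1/2$ and $\gamma=e^{-1/\epsilon}/(1+e^{-1/\epsilon})$. This proves item 2.

### 5.3. Random marginals

The Laplacian $\Lambda$ has positive weights, so it is invertible on vectors of zero sum. By the inverse function theorem, $\bar x$ modulo constants is a smooth function of $a$, and
$$\frac{\partial(\bar x_l-\bar x_n)}{\partial\xi_l}=(e_l-e_n)^T\Lambda^\dagger(e_l-e_n)=:\lambda_l>0,$$
where $\Lambda^\dagger$ is the pseudo-inverse. By (4.6), $|\bar x_l-\bar x_n|\le R$. So the integral of $\lambda_l$ over the interval of $\xi_l$ is at most $2R$, whatever the other variables are. Hence $\mathbb E[\lambda_l]\le2R/\sigma$.

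Choose $I$ with $\hat W(I,I^c)\le\gamma$. Taking the complement if necessary, assume $n\notin I$, and pick $l\in I$. By Cauchy–Schwarz,
$$1=\langle1_I,e_l-e_n\rangle^2\le(1_I^T\Lambda1_I)\,\lambda_l=\hat W(I,I^c)\,\lambda_l\le\gamma\lambda_l .$$
Thus $1/\gamma\le\sum_{l<n}\lambda_l$, and item 3 follows by taking expectations. ∎

## 6. Proof of Proposition 3.3

### 6.1. A long drift

Let $\Delta=L/(10k)\le1/10$, $a=(\frac12+\Delta,\frac12-\Delta)$, $b=(\frac12,\frac12)$ and
$$Z(d)=\begin{pmatrix}d&d-L\\-L&0\end{pmatrix}.$$
Changing $d$ adds a constant to the first row, so $\hat P$ does not depend on $d$.

Let $\psi(y)=1/(1+e^{-y})$ and $y_t=d+x_{t,1}-x_{t,2}$. Then $(P_t)_{12}=\frac12\psi(y_t-L)$ and $y_{t+1}=\Phi(y_t)$, where
$$\Phi(y)=y+\psi^{-1}(a_1)-\psi^{-1}(r(y)),\qquad r(y)=\tfrac12\big(\psi(y+L)+\psi(y-L)\big).$$

Set $y^*=L+\psi^{-1}(\Delta)$. The assumption on $L$ gives $y^*\ge L/2=5k\Delta$. On $[0,y^*]$ we have $\frac12\le r\le\frac12+\frac\Delta2$. Since $(\psi^{-1})'\in[4,5]$ on $[\frac12,\frac35]$,
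$$2\Delta\le\Phi(y)-y\le5\Delta\qquad\text{for }y\in[0,y^*].$$
By the intermediate value theorem, every $y\in[5\Delta,y^*]$ has a preimage in $[y-5\Delta,y]$. Repeating this $k$ times gives $d\in[0,y^*]$ with $\Phi^k(d)=y^*$.

Let $f(\cdot)=\frac12\psi(\Phi^k(\cdot)-L)$, which is the entry $(1,2)$ of $P_k(Z(\cdot))$. Since $\psi'$ increases on the negative reals and $\psi'(y^*-L)=\Delta(1-\Delta)$,
$$f(\Phi(d))-f(d)\ge\tfrac12\big(\psi(y^*-L+2\Delta)-\psi(y^*-L)\big)\ge\Delta^2(1-\Delta).$$
The mean value theorem gives $d'\in[d,d+5\Delta]\subset[0,L]$ with
$$f'(d')\ge\frac{\Delta(1-\Delta)}5\ge\frac L{60k}.$$
Finally, $R(Z(d'))\le2+2L\le3L$. This proves item 1.

### 6.2. A long cycle

Let $w=\min\{\frac14,\frac{n^2}{160k}\}$ and $\zeta=(w/(10n))^2$. Let $\Pi$ be the cyclic permutation matrix with $\Pi_{i,i+1}=1$, and set
$$B=(1-w-\zeta)I+w\Pi+\frac\zeta n1_n1_n^T,\qquad Z=\log(B/n).$$
Then $P_t=\hat P=B/n$ for all $t$, and $R=O(\log(nk))$.

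Let $f_i=\frac n{2\pi}\cos\frac{2\pi i}n$ and $H^0_{ij}=f_i-f_j$. Let $H$ equal $H^0$ on the entries $(i,i+1)$ and vanish elsewhere. Then $\|H\|_\infty\le1$, and $\|H-H^0\|_{L^2(\hat P)}\le\frac n\pi\sqrt\zeta$.

At a fixed point, each normalization acts on the derivative of the logarithm of the plan by subtracting its conditional mean given the row or the column. This is an orthogonal projection in $L^2(\hat P)$. So $\|DP_t[H']\|_1\le\|H'\|_{L^2(\hat P)}$ for all $t$ and $H'$, and the same holds for $D\hat P$ by Theorem 3.1. Since $D\hat P[H^0]=0$,
$$\|(DP_k-D\hat P)[H]\|_1\ge\|DP_k[H^0]\|_1-\frac w{5\pi}.$$

The direction $H^0$ acts as a shift of the initial potential by $f$. The Jacobian of one iteration is $BB^T$, and $BB^Tf=\lambda f$ with
$$\lambda=\big|1-w-\zeta+we^{2\pi\mathrm i/n}\big|^2\ge1-2\zeta-\frac{40w}{n^2}\ge1-\frac1{2k}.$$
Thus $\lambda^k\ge\frac12$ and $DP_k[H^0]_{ij}=\lambda^k\hat P_{ij}\big(f_i-(B^Tf)_j\big)$. Keeping only the rows $j$ and $j-1$ in each column $j$,
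$$\|DP_k[H^0]\|_1\ge\frac w{2n}\sum_j|f_j-f_{j-1}|\ge\frac wn(\max f-\min f)\ge\frac{3w}{4\pi}.$$
The error is therefore at least $\frac{3w}{4\pi}-\frac w{5\pi}\ge\frac w6\ge10^{-3}\min(1,n^2/k)$. ∎

## 7. Additional lemmas

**Lemma 7.1 (Cauchy estimate).** *If $f$ is holomorphic with $\|f\|_1\le M$ on $\{Z':\|Z'-Z\|_\infty<\tau\}$, then $\|D^sf(Z)\|\le M(s/\tau)^s$.*

*Proof.* The function $(z_1,\dots,z_s)\mapsto f(Z+\sum_jz_jH_j)$ is holomorphic and bounded by $M$ on the polydisc $|z_j|<\tau/s$. Apply Cauchy's formula to $\partial_{z_1}\cdots\partial_{z_s}$ at the origin. ∎

**Lemma 7.2 (Interpolation).** *Let $f$ be holomorphic near the disc $|z|\le h$. Assume that $\|f\|_1\le4$ on the disc and that $\|f\|_1\le\delta$ on $[-h,h]$, with $0<\delta\le1$. Then $\|f'(0)\|_1\le8\sqrt\delta/h$.*

*Proof.* The Taylor coefficient of order $j$ has norm at most $4h^{-j}$. Expanding $f(u)-f(0)$ at $u=h\sqrt\delta/2\le h/2$ gives $u\|f'(0)\|_1\le2\delta+8(u/h)^2=4\delta$. ∎

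## References

[1] R. P. Adams and R. S. Zemel, *Ranking via Sinkhorn propagation*, arXiv:1106.1925, 2011.

[2] J. Altschuler, J. Weed, and P. Rigollet, *Near-linear time approximation algorithms for optimal transport via Sinkhorn iteration*, NeurIPS, 2017.

[3] N. Bonneel, G. Peyré, and M. Cuturi, *Wasserstein barycentric coordinates: histogram regression using optimal transport*, ACM Trans. Graph., 35 (2016).

[4] G. Carlier, P. Pegon, and L. Tamanini, *Convergence rate of general entropic optimal transport costs*, arXiv:2206.03347, 2022.

[5] B. Chazelle, *A sharp bound on the s-energy and its applications to averaging systems*, arXiv:1802.01207, 2018.

[6] M. Cuturi, O. Teboul, and J.-P. Vert, *Differentiable ranking and sorting using optimal transport*, NeurIPS, 2019.

[7] P. Dvurechensky, A. Gasnikov, and A. Kroshnin, *Computational optimal transport: complexity by accelerated gradient descent is better than by Sinkhorn's algorithm*, ICML, 2018.

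[8] M. Eisenberger, A. Toker, L. Leal-Taixé, F. Bernard, and D. Cremers, *A unified framework for implicit Sinkhorn differentiation*, CVPR, 2022.

[9] D. Forde, *Support topology and gradient mixing in Sinkhorn layers*, arXiv:2609.07954, 2026.

[10] J. Franklin and J. Lorenz, *On the scaling of multidimensional matrices*, Linear Algebra Appl., 114–115 (1989), pp. 717–735.

[11] A. Genevay, G. Peyré, and M. Cuturi, *Learning generative models with Sinkhorn divergences*, AISTATS, 2018.

[12] P. Ghosal and M. Nutz, *On the convergence rate of Sinkhorn's algorithm*, arXiv:2212.06000, 2022.

[13] J. C. Gilbert, *Automatic differentiation and iterative processes*, Optim. Methods Softw., 1 (1992), pp. 13–21.

[14] G. Greco, M. Noble, G. Conforti, and A. Durmus, *Non-asymptotic convergence bounds for Sinkhorn iterates and their gradients: a coupling approach*, arXiv:2304.06549, 2023.

[15] K. He, *Global Sinkhorn convergence and spectral stability of matrix scaling*, arXiv:2611.08963, 2026.

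[16] J. M. Hendrickx and J. N. Tsitsiklis, *Convergence of type-symmetric and cut-balanced consensus seeking systems*, arXiv:1102.2361, 2011.

[17] E. Pauwels and S. Vaiter, *The derivatives of Sinkhorn–Knopp converge*, arXiv:2207.12717, 2022.

[18] H. H. Rugh, *Cones and gauges in complex spaces: spectral gaps and complex Perron–Frobenius theory*, Ann. of Math., 171 (2010), pp. 1707–1752.

[19] R. Sinkhorn, *Diagonal equivalence to matrices with prescribed row and column sums*, Amer. Math. Monthly, 74 (1967), pp. 402–405.

[20] D. A. Spielman and S.-H. Teng, *Smoothed analysis of algorithms: why the simplex algorithm usually takes polynomial time*, J. ACM, 51 (2004), pp. 385–463.

[21] G. Wang, *Effective dynamics of the Sinkhorn algorithm in the regime of low entropy regularization*, arXiv:2607.00665, 2026.

[22] G. Wang, *Sharp O(1/k) convergence rate for the Sinkhorn algorithm via a local analysis*, arXiv:2606.28973, 2026.
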